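\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bk}{{\mathbf{k}}}

\title{The Poisson-Newton formula from Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Poisson-Newton formula of Mu\~noz and P\'erez Marco for meromorphic Dirichlet series of finite order, including its term at the origin. The proof applies Green's formula to $\log|f|$ and to a function whose Laplacian is supported where the series converges absolutely. It needs no Hadamard factorization, no uniqueness theorem for Laplace transforms and no shift of contours. The Hadamard factorization of the series follows as a corollary.
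\end{abstract}

\maketitle

\section{Introduction}

The Poisson summation formula
\begin{equation}\label{eqn:poisson}
\sum_{n\in\ZZ}e^{2\pi i nt/\lambda}=\lambda\sum_{k\in\ZZ}\delta_{k\lambda}
\end{equation}
links the zeros of $1-e^{-\lambda s}$ with the exponents in the expansion of its logarithm. V.~Mu\~noz and R.~P\'erez Marco \cite{MP1} found the same link for every Dirichlet series $f=1+\sum a_ne^{-\lambda_ns}$ that extends to a meromorphic function of finite order. If $\sum n_\rho\,\rho$ is the divisor of $f$ and $-\log f=\sum b_\bk e^{-\mu_\bk s}$, their \emph{Poisson-Newton formula} is
\begin{equation}\label{eqn:intro}
W(f)=\sum_j c_j\,\delta_0^{(j)}+\sum_\bk \mu_\bk b_\bk\,\delta_{\mu_\bk}\,.
\end{equation}
Here $W(f)$ is a regularization at $t=0$ of $\sum n_\rho e^{\rho t}\,\unit_{\RR_+}$, and the $c_j$ are the coefficients of the discrepancy polynomial, defined below. Newton's identities, the explicit formulas of prime number theory and Selberg's trace formula for compact surfaces are instances of it.

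\medskip

The proof in \cite{MP1}, which is also the one in \cite{MP2} and \cite{MP3}, rests on two theorems. Hadamard's factorization theorem shows that the two sides of (\ref{eqn:intro}) have the same Laplace transform, and the uniqueness theorem for Laplace transforms of distributions \cite[Theorem 8.3-1]{Z} concludes. The difficulty lies in the first of these, for the Laplace transform of (\ref{eqn:intro}) is exactly the logarithmic derivative of the Hadamard factorization. To prove that factorization one estimates canonical products and applies the Borel-Carath\'eodory inequality, or else one differentiates the Poisson-Jensen formula repeatedly and estimates the remainders on large circles.

The other usual route to such formulas is to move a contour across the divisor. See \cite[Chapter 12]{MV} for the Riemann zeta function, and S.~Favorov \cite{F} for series with bounded spectrum and zeros in a strip. This requires paths that avoid the zeros, and pointwise bounds for $f'/f$ along them.

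\medskip

We show that none of these estimates is needed. The divisor is $\frac1{2\pi}\Delta\log|f|$, and $e^{st}$ is a harmonic function of $s$. We multiply $e^{st}$ by a cutoff $\chi(\Re s)$ that drops from $1$ to $0$ far to the right, and we move the Laplacian onto this product. Only a vertical strip then contributes. In that strip $\log|f|$ is an absolutely convergent series, and Fourier inversion turns its terms into the Dirac masses of (\ref{eqn:intro}). The one bound required is that $\log|f|$ grows polynomially \emph{on average}, and this is the definition of finite order combined with Jensen's formula. Besides that formula and elementary calculus of distributions, we use only the identity $\Delta\log|s|=2\pi\delta_0$ and Fourier inversion for smooth functions with compact support.

\medskip

Integrating $\log|f|$ in place of $f'/f$ is an old idea. It underlies Jensen's formula, Littlewood's lemma \cite[\S 9.9]{T}, and the weighted form of that lemma given by S.~Sekatskii, S.~Beltraminelli and D.~Merlini \cite{SBM}. L.~Ronkin \cite{R} studied almost periodic divisors through $\log|f|$ viewed as a distribution. Smooth cutoffs of holomorphic test functions appear in J.~Sj\"ostrand's local trace formula for resonances \cite{S}. We know of no earlier proof of (\ref{eqn:intro}) by these means. From \cite{MP1} we take the definitions and two observations, both proved again below: the continuity of a primitive of $W(f)$ limits the order of the term at $0$, and $W(f)$ can be evaluated on $e^{-st}$ term by term. The second serves here only to identify the numbers $c_j$.

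\section{Dirichlet series}\label{sec:2}

Let
$$
f(s)=1+\sum_{n\geq1}a_n\,e^{-\lambda_ns},\qquad a_n\in\CC,\quad 0<\lambda_1<\lambda_2<\cdots,
$$
where the $\lambda_n$ are finite in number or tend to $+\infty$. The hypotheses are those of \cite{MP1}: the series is not constant, it converges absolutely in some half plane, and it extends to a meromorphic function of finite order on $\CC$. We write $n_\rho$ for the order of $f$ at $\rho$, which is negative at a pole and zero outside the divisor. Sums over $\rho$ run over the divisor.

Finite order means that the characteristic
$$
T(r,f)=\frac1{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta+N(r,f)
$$
is $O(r^A)$ for some $A>0$, as $r\to+\infty$. In $N(r,f)$, each pole $p$ with $0<|p|<r$ contributes $\log(r/|p|)$ and a pole at $0$ contributes $\log r$, with multiplicity. Jensen's formula says that $T(r,1/f)-T(r,f)$ is constant \cite[Chapter 1]{H}. Adding the two characteristics, we get
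\begin{equation}\label{eqn:jensen}
\frac1{2\pi}\int_0^{2\pi}\big|\log|f(re^{i\theta})|\big|\,d\theta+N(r,f)+N(r,1/f)=O(r^A)\,.
\end{equation}
The three terms are non-negative for $r\geq1$. In particular $\sum_{|\rho|\leq r/e}|n_\rho|=O(r^A)$, so there is a least integer $d\geq1$, the convergence exponent, with
\begin{equation}\label{eqn:d}
\sum_{\rho\neq0}|n_\rho|\,|\rho|^{-d}<+\infty\,.
\end{equation}

Fix any base point $\sigma\in\CC$, possibly in the divisor. The choice made in \cite{MP1} is $\sigma_1=\sup\Re\rho$. Fix also a real $c>\Re\sigma$ so large that $q=\sum|a_n|e^{-\lambda_nc}<1$. Then $|f-1|\leq q$ for $\Re s\geq c$, so the divisor lies in $\Re s<c$. Expanding the logarithm by the multinomial theorem gives
\begin{equation}\label{eqn:log}
-\log f(s)=\sum_{\bk\in\Lambda}b_\bk\,e^{-\mu_\bk s}\,,\qquad \Re s\geq c\,.
\end{equation}
Here $\Lambda$ is the set of sequences $\bk=(k_n)$ of non-negative integers with $1\leq\|\bk\|=\sum k_n<\infty$, and
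$$
\mu_\bk=\la\boldsymbol\lambda,\bk\ra=\sum_nk_n\lambda_n\,,\qquad
b_\bk=(-1)^{\|\bk\|}\,(\|\bk\|-1)!\,\prod_n\frac{a_n^{k_n}}{k_n!}\,.
$$
The convergence in (\ref{eqn:log}) is absolute and uniform, as $\sum|b_\bk|e^{-\mu_\bk c}=-\log(1-q)$. Every $\mu_\bk$ is at least $\lambda_1$, and only finitely many $\bk$ have $\mu_\bk$ below a given bound.

Let $D$ denote the derivative in $t$ in the sense of distributions. The next definition is from \cite{MP1}.

\begin{definition}
The Newton-Cramer distribution of $f$ is $W(f)=e^{\sigma t}D^dF$, where
\begin{equation}\label{eqn:F}
F(t)=\Bigg(n_\sigma\frac{t^d}{d!}+\sum_{\rho\neq\sigma}n_\rho\,\frac{e^{(\rho-\sigma)t}-1}{(\rho-\sigma)^d}\Bigg)\unit_{\RR_+}\,.
\end{equation}
The discrepancy of $f$ is $P_f=G-f'/f$, where
\begin{equation}\label{eqn:G}
G(s)=\frac{n_\sigma}{s-\sigma}+\sum_{\rho\neq\sigma}n_\rho\,\frac{(s-\sigma)^{d-1}}{(\rho-\sigma)^{d-1}}\,\frac1{s-\rho}\,.
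\end{equation}
\end{definition}

By (\ref{eqn:d}), both series converge normally on compact sets, after removing finitely many terms in the case of $G$. Hence $G$ and $P_f$ are meromorphic on $\CC$, and $F$ is continuous on $\RR$ with $F(0)=0$. For $t\geq0$, the absolute values of the terms of (\ref{eqn:F}) add up to at most $Ce^{(c-\Re\sigma)t}$. We do not assume that $P_f$ is a polynomial.

\section{Poisson-Newton formula}

\subsection{Green's formula.}

We write $s=x+iy$, and $\cS(\CC)$ for the Schwartz space in the variables $x,y$.

\begin{lemma}\label{lem:green}
For every $\Psi\in\cS(\CC)$,
$$
\sum_\rho n_\rho\,\Psi(\rho)=\frac1{2\pi}\iint_\CC\log|f|\;\Delta\Psi\,dx\,dy\,.
$$
\end{lemma}

\begin{proof}
Near any point $a$, the function $\log|f|-n_a\log|s-a|$ is harmonic. Since $\Delta\log|s|=2\pi\delta_0$, the formula holds when $\Psi$ has compact support. Such functions are dense in $\cS(\CC)$. Both sides are continuous on $\cS(\CC)$: the left one by (\ref{eqn:d}), and the right one because $(1+|s|)^{-A-3}\log|f|$ is integrable on $\CC$, by (\ref{eqn:jensen}).
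\end{proof}

\subsection{Poisson-Newton formula.}

For $\sigma=\sigma_1$ the following is the main theorem of \cite{MP1}, Theorem 3.5 there. The version with arbitrary $\sigma$ is in \cite{MP2}. In those papers the first sum runs up to $g-1$, where $g$ is the genus of $f$. This is the same range, by Corollary \ref{cor:genus} below.

\begin{theorem}\label{thm:main}
The discrepancy is a polynomial $P_f(s)=\sum_{j=0}^{d-2}c_js^j$, and the identity
$$
W(f)=\sum_{j=0}^{d-2}c_j\,\delta_0^{(j)}+\sum_{\bk\in\Lambda}\la\boldsymbol\lambda,\bk\ra\,b_\bk\,\delta_{\la\boldsymbol\lambda,\bk\ra}
$$
holds between distributions on $\RR$.
\end{theorem}

\begin{proof}
Put $V=\sum\mu_\bk b_\bk\,\delta_{\mu_\bk}$.

\medskip
\noindent\emph{The formula on $\RR_+^*$.} Let $\varphi\in C_0^\infty(\RR_+^*)$ and $\Phi(s)=\int\varphi(t)e^{st}\,dt$. Integrating by parts $d$ times in each term of (\ref{eqn:F}) gives
$$
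\la W(f),\varphi\ra=\sum_\rho n_\rho\,\Phi(\rho)\,.
$$
Take a smooth function $\chi$ with $\chi(x)=1$ for $x\leq c$ and $\chi(x)=0$ for $x\geq c+1$, and set $\Psi(s)=\chi(x)\Phi(s)$. Then $\Psi=\Phi$ on the divisor. Since $\varphi$ is supported in $t>0$, all the functions
$$
s^m\Phi^{(l)}(s)=(-1)^m\int(t^l\varphi)^{(m)}\,e^{st}\,dt\,,\qquad l,m\geq0\,,
$$
are bounded for $x\leq c+1$. Thus $\Psi\in\cS(\CC)$. As $e^{st}$ is harmonic in $s$,
$$
\Delta\Psi(x+iy)=\int h_x(t)\,e^{iyt}\,dt\,,\qquad
h_x(t)=\big(\chi''(x)+2t\chi'(x)\big)\,\varphi(t)\,e^{xt}\,.
$$
This vanishes unless $c\leq x\leq c+1$. For such $x$, the real part of (\ref{eqn:log}) reads
$$
\log|f(x+iy)|=-\frac12\sum_\bk e^{-\mu_\bk x}\big(b_\bk\,e^{-i\mu_\bk y}+\overline{b_\bk}\,e^{i\mu_\bk y}\big)\,,
$$
uniformly in $y$. We integrate term by term and apply Fourier inversion to $h_x$, which vanishes on $\RR_-$:
\begin{align*}
\frac1{2\pi}\int_\RR\log|f|\;\Delta\Psi\,dy
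&=-\frac12\sum_\bk e^{-\mu_\bk x}\big(b_\bk\,h_x(\mu_\bk)+\overline{b_\bk}\,h_x(-\mu_\bk)\big)\\
&=-\frac12\sum_\bk b_\bk\,\big(\chi''(x)+2\mu_\bk\chi'(x)\big)\,\varphi(\mu_\bk)\,.
\end{align*}
The last sum is finite. Now integrate in $x$. Since $\int\chi''=0$ and $\int\chi'=-1$, Lemma \ref{lem:green} gives
$$
\la W(f),\varphi\ra=\sum_\bk\mu_\bk b_\bk\,\varphi(\mu_\bk)=\la V,\varphi\ra\,.
$$

\medskip
\noindent\emph{The term at $0$.} In particular $D^dF=0$ on $(0,\lambda_1)$. So $F$ agrees there with a polynomial of degree less than $d$, which has no constant term because $F$ is continuous and $F(0)=0$. For $1\leq j\leq d-1$ we have
$$
e^{\sigma t}D^d\big(t^j\,\unit_{\RR_+}\big)=j!\,(D-\sigma)^{d-1-j}\delta_0\,.
$$
Hence $W(f)=R(D)\delta_0$ on $(-\infty,\lambda_1)$, for a polynomial $R$ of degree at most $d-2$ (with $R=0$ if $d=1$). This interval and $\RR_+^*$ cover the line, so
\begin{equation}\label{eqn:R}
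W(f)=R(D)\delta_0+V\qquad\text{on }\RR\,.
\end{equation}

It remains to check that $R=P_f$. Let $\Re s>c$ and $z=s-\sigma$. Apply (\ref{eqn:R}) to $\eta(\varepsilon t)e^{-st}$, where $\eta\in C_0^\infty(\RR)$ equals $1$ near $0$, and let $\varepsilon\to0$. By dominated convergence and the derivative of (\ref{eqn:log}),
$$
z^d\int_0^{+\infty}F(t)\,e^{-zt}\,dt=R(s)+\sum_\bk\mu_\bk b_\bk\,e^{-\mu_\bk s}=R(s)+\frac{f'(s)}{f(s)}\,.
$$
The bound at the end of Section \ref{sec:2} allows us to integrate (\ref{eqn:F}) term by term. With $w=\rho-\sigma$,
$$
z^d\int_0^{+\infty}\frac{t^d}{d!}\,e^{-zt}\,dt=\frac1z\,,\qquad
z^d\int_0^{+\infty}\frac{e^{wt}-1}{w^d}\,e^{-zt}\,dt=\frac{z^{d-1}}{w^{d-1}}\,\frac1{z-w}\,.
$$
These are the terms of (\ref{eqn:G}). Therefore $R=G-f'/f=P_f$ for $\Re s>c$, and on all of $\CC$ by analytic continuation.
\end{proof}

\begin{remark}
Apart from the existence of $d$, finite order was used only in the last sentence of the proof of Lemma \ref{lem:green}. Some growth condition is needed at that point: the Dirichlet series $\exp(e^{-s})$ has empty divisor, while $V=-\delta_1$. The same example is used for a similar purpose in \cite{L}.
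\end{remark}

\subsection{Hadamard factorization.}

The factorization from which \cite{MP1} starts now follows, together with the results $g=d-1$ and $d\geq2$ of that paper. Let $E_m(z)=(1-z)\exp(z+\cdots+z^m/m)$.

\begin{corollary}\label{cor:genus}
There is a polynomial $Q$ of degree at most $d-1$, with $Q'=-P_f$, such that
$$
f(s)=e^{Q(s)}\,(s-\sigma)^{n_\sigma}\prod_{\rho\neq\sigma}E_{d-1}\Big(\frac{s-\sigma}{\rho-\sigma}\Big)^{n_\rho}\,.
$$
Thus the genus\footnote{The minimum printed in the definition of the genus in \cite{MP1} is corrected to a maximum in \cite{MP2}.} $g=\max(\deg Q,d-1)$ equals $d-1$. Moreover $d\geq2$; in particular the divisor is infinite.
\end{corollary}

\begin{proof}
The factor multiplying $e^{Q}$ converges by (\ref{eqn:d}), and its logarithmic derivative is $G=f'/f+P_f$. This gives the factorization. If $a_n$ is the first non-zero coefficient, then $W(f)=-\lambda_na_n\delta_{\lambda_n}$ near $\lambda_n$. A Dirac mass is not the first derivative of a continuous function, so $d\neq1$.
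\end{proof}

The term at $0$ can be computed from the germ of $f$ at $\sigma$, with no infinite product.

\begin{corollary}\label{cor:taylor}
The polynomial $-P_f$ is the Taylor polynomial of order $d-2$, at $s=\sigma$, of $f'(s)/f(s)-n_\sigma/(s-\sigma)$.
\end{corollary}

\begin{proof}
By (\ref{eqn:G}), this function is $-P_f(s)+O((s-\sigma)^{d-1})$, and $\deg P_f\leq d-2$.
\end{proof}

\section{Applications.}

We check the constants on two examples treated in \cite{MP1}.

\subsection{Classical Poisson formula.}

Take $f(s)=1-e^{-\lambda s}$ and $\sigma=0$. The zeros are the points $2\pi in/\lambda$, so $d=2$, and $\mu_k=k\lambda$, $b_k=1/k$. Since $f'/f=1/s-\lambda/2+O(s)$, Corollary \ref{cor:taylor} gives $c_0=\lambda/2$. A zero $\rho\neq0$ contributes $e^{\rho t}\unit_{\RR_+}+\rho^{-1}\delta_0$ to $W(f)$, and the masses coming from $\rho$ and $-\rho$ cancel. Theorem \ref{thm:main} becomes
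$$
\lim_{N\to+\infty}\sum_{|n|\leq N}e^{2\pi int/\lambda}\,\unit_{\RR_+}=\frac\lambda2\,\delta_0+\lambda\sum_{k\geq1}\delta_{k\lambda}\,.
$$
Adding its image under $t\mapsto-t$ gives (\ref{eqn:poisson}).

\subsection{Explicit formula for Riemann zeros.}

For $f=\zeta$ we have $d=2$. With $\sigma=0$, Corollary \ref{cor:taylor} gives $c_0=-\zeta'(0)/\zeta(0)=-\log(2\pi)$. Reading (\ref{eqn:log}) from the Euler product, we obtain
$$
W(\zeta)=-\log(2\pi)\,\delta_0-\sum_{p}\sum_{k\geq1}(\log p)\,\delta_{k\log p}\,,
$$
where $p$ runs over the primes.

\end{document}
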